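\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6.2in,8.2in},centering]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

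\title{A sharp criterion for instantaneous shrinking of supports\\ for stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when nonnegative solutions of
\[
\partial_tu=a(t,x)\partial_x^2u+b(t,x)\partial_xu+c(t,x)u+\sigma(u)\xi
\]
on the line, with space-time white noise $\xi$ and random coefficients $a,b,c$, are compactly supported at all positive times. Suppose that $\sigma$ grows at most linearly and that, near zero, $\sigma(z)$ is nondecreasing and $\sigma(z)/z$ is nonincreasing. For a nonzero initial measure, the support shrinks instantaneously if and only if the initial mass is finite and $\int_{0+}z\,\sigma(z)^{-2}\,\ud z<\infty$. In particular, for $\sigma(z)=z^\gamma$ finite mass is necessary and sufficient for every $\gamma\in(0,1)$. This removes the uniqueness-in-law, moment and regularity hypotheses from a recent theorem of Han, Kim and Yi. It also proves the criterion for the compact support property that they proposed in 2024. When the integral diverges, we show that at each time the solution is either identically zero or everywhere positive.
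\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the supports of nonnegative solutions of
\begin{equation}\label{eq:SPDE}
\partial_tu=Lu+\sigma(u)\xi\quad\text{on }(0,T]\times\R,\qquad u(0)=\mu_0 .
\end{equation}
Here $L=a\partial_x^2+b\partial_x+c$ is uniformly elliptic with predictable coefficients, $\xi$ is space-time white noise, $\sigma(0)=0$, and $\mu_0$ is a nonnegative function or measure. Diffusion spreads mass over the whole line at once, while a noise that is strong near zero can destroy small amounts of mass. We ask:
\begin{quote}
\emph{for exactly which $\mu_0$ and $\sigma$ is $u(t)$ compactly supported for all $t>0$?}
\end{quote}

For compactly supported $\mu_0$ this is the problem of the compact support property (CSP). When $\sigma(z)=z^\gamma$, CSP was proved by Iscoe \cite{Isc88} for $\gamma=1/2$, by Shiga \cite{Shi94} for $\gamma<1/2$, and by Mueller and Perkins \cite{MP92} for all $\gamma<1$. It fails for $\gamma\ge1$ by Mueller's positivity theorem \cite{Mue91}. Krylov \cite{Kry97} found a proof that allows random operators. For other noises, drifts and spatial motions, see \cite{HKY23,Hug25,HO26,MW26}.

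Coefficients between the powers and the linear function were studied by Han, Kim and Yi \cite{HKY24} for the Laplacian. For $\sigma(z)=z|\log z|^\beta$ near zero, they obtained strict positivity when $\beta<1/4$ (see also \cite{CHT25}) and CSP when $\beta>5/2$. On heuristic grounds they proposed, in \cite[Remark 1.9]{HKY24}, that the critical condition for CSP is
\begin{equation}\label{eq:conj}
\sum_{k}\Bigl(\frac{e^{-k}}{\sigma(e^{-k})}\Bigr)^2<\infty .
\end{equation}

The passage from an unbounded initial support to a bounded one is called instantaneous shrinking, after Evans and Knerr \cite{EK79}. For super-Brownian motion it holds whenever the initial mass is finite \cite[Corollary III.1.4]{Per02}. The work closest to ours is \cite{HKY26}, where Han, Kim and Yi prove instantaneous shrinking for \eqref{eq:SPDE} under three main hypotheses. The first is uniqueness in law. The second is a local bound $\sigma(z)^2-\sigma(z')^2\ge c(z-z')^\lambda$ for $z\ge z'$, with $\lambda\in[1,2)$. The third, for $\lambda>1$, is a moment of $\mu_0$ of order greater than $(\lambda-1)/(2-\lambda)$. For the Laplacian and $\sigma(z)=z^\gamma$, their result is conditional when $\gamma<1/2$, and the order of the required moment tends to infinity as $\gamma\uparrow1$.

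We show that none of the three hypotheses is needed, and we find the exact conditions. A precise version of the following statement is Corollary \ref{cor:iff}.

\begin{thmA}[Informal]
Let $\sigma$ grow at most linearly. Suppose that, for small $z>0$, $\sigma(z)$ is positive and nondecreasing and $\sigma(z)/z$ is nonincreasing. Let $u$ be any nonnegative solution of \eqref{eq:SPDE} with nonrandom $\mu_0\neq0$. The probability that $u(t)$ has compact support for all $t\in(0,T]$ is one if
\begin{equation}\label{eq:criterion}
\mu_0(\R)<\infty\qquad\text{and}\qquad\int_{0+}\frac{z}{\sigma(z)^2}\,\ud z<\infty,
\end{equation}
and is zero otherwise.
\end{thmA}

The monotonicity conditions are those of \cite{HKY24}, and under them the integral condition is equivalent to \eqref{eq:conj}. It is also Feller's condition for the diffusion $\ud X=\sigma(X)\,\ud B$ to reach zero.

Theorem A combines three results, none of which assumes monotonicity. Theorem \ref{thm:shrink} bounds the probability that $u$ visits a unit interval by a quantity \emph{linear} in $\mu_0$, which is why finite mass suffices. Theorem \ref{thm:mass} says that infinite mass stays infinite. Theorem \ref{thm:pos} is a strong maximum principle, analogous to that of V\'azquez \cite{Vaz84} for equations with absorption.

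We now outline the proofs. In \cite{HKY26} a solution is built as a sum of two processes, and uniqueness in law transfers the conclusion to other solutions. We instead work locally with the given solution. Where $\sigma(u)/u$ has size $G$, the noise matters on boxes of width $G^{-2}$ and duration $G^{-4}$. We prove in both directions that $\log u$ changes by order one across such a box. The distance needed to bring $u$ down to zero is then the sum in \eqref{eq:conj}.

For the upper bound we start from Krylov's observation \cite{Kry97} that nonnegativity of $u$ bounds the martingale term from below, and hence controls its bracket. Applied on each box, this contracts a fractional moment of the local mass (Lemma \ref{lem:decay}), much as in the coarse-graining method for directed polymers \cite{CV06,Lac10}. Every error term is proportional to the probability that $u$ visits a larger rectangle. An iteration over growing rectangles then gives the linear bound.

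For the lower bound we apply It\^o's formula to the logarithm of a local mass. The It\^o correction involves the squared $L_2$-norm of the normalized density. We cancel it by subtracting a bounded quadratic functional of that density (Lemma \ref{lem:lower}). Two-replica functionals of this type were used for polymers by Carmona and Hu \cite{CH06}. The resulting estimate takes the place of the lower tail bounds of \cite{Mue91,MN08}, and it requires neither a heat kernel nor a comparison principle. Our test functions are barriers of the kind familiar from \cite{KS80}.

Section \ref{sec:main} contains the statements and Section \ref{sec:prelim} the tools. In Section \ref{sec:lower} we prove the lower bound and Theorem \ref{thm:mass}. Theorems \ref{thm:shrink} and \ref{thm:pos} are proved in Sections \ref{sec:ext} and \ref{sec:pos}.

\paragraph{Notation.}
We write $(f,\varphi)$ for the integral of $\varphi$ against a function or measure $f$ on $\R$. Primes on functions denote spatial derivatives. For a space-time rectangle $Q$, $\|f\|_{C^{1/10}(Q)}$ is the H\"older norm for the distance $|t-s|\vee|x-y|$; it is $0$ if $Q$ is empty. Unless stated otherwise, $C$ is a constant that depends only on $T$ and the numbers $\Lambda,\nu$ below, and it may differ between occurrences. We set $\inf\emptyset=\infty$ and $1/0=\infty$.

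\section{Main results}\label{sec:main}

Fix $T>0$ and a filtered probability space $(\Omega,\cF,\{\cF_t\},\P)$ with the usual conditions, carrying an $\{\cF_t\}$-white noise $\xi$. The next two assumptions are in force everywhere.

\begin{assumption}\label{asp:sigma}
The function $\sigma:[0,\infty)\to\R$ is Borel, $\sigma(0)=0$, and $|\sigma(z)|\le\Lambda(1+z)$ for some $\Lambda\ge1$.
\end{assumption}

\begin{assumption}\label{asp:L}
The random fields $a,b,c$ are predictable. For a constant $\nu\ge1$ and all $(\omega,t)$,
\[
a(t,\cdot)\ge\nu^{-1},\qquad \|a(t,\cdot)\|_{C^2(\R)}+\|b(t,\cdot)\|_{C^1(\R)}+\|c(t,\cdot)\|_{C(\R)}\le\nu .
\]
\end{assumption}

We measure the strength of the noise at height $\ep>0$ by the nonincreasing functions
\[
g_-(\ep):=\inf_{0<z\le\ep}\frac{|\sigma(z)|}{z},\qquad g_+(\ep):=\sup_{z\ge0}\frac{|\sigma(z)|}{z+\ep}.
\]
For $m\in\{2,4\}$ put
\[
I_m(g):=\int_{0+}\frac{\ud\ep}{\ep\,g(\ep)^m}=\int^{\infty}\frac{\ud y}{g(e^{-y})^m}.
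\]
Only convergence at $\ep=0$ matters: $I_m(g)<\infty$ means that the integral over some interval $(0,\ep_0)$ is finite.

\begin{remark}\label{rem:regular}
Call $\sigma$ \emph{regular} if, on some interval $(0,d]$, $\sigma(z)$ is positive and nondecreasing and $\sigma(z)/z$ is nonincreasing. In that case, for $\ep\le d$,
\[
g_-(\ep)=\frac{\sigma(\ep)}{\ep},\qquad
\frac{\sigma(\ep)}{2\ep}\le g_+(\ep)\le\frac{\sigma(\ep)}{\ep}\vee\Lambda\Bigl(1+\frac1d\Bigr).
\]
Since $\sigma(\ep)/\ep\ge\sigma(d)/d>0$, the functions $g_\pm$ are comparable near zero. Each of the conditions $I_2(g_\pm)<\infty$ is then equivalent to \eqref{eq:conj} and to the integral condition in \eqref{eq:criterion}.
\end{remark}

From now on $\mu_0$ is a nonnegative $\cF_0$-measurable random Radon measure, and $u$ is an arbitrary nonnegative solution of \eqref{eq:SPDE} in the sense of Definition \ref{def:sol}.

\begin{theorem}[Instantaneous shrinking]\label{thm:shrink}
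Suppose that $I_2(g_-)<\infty$.
\begin{enumerate}[\rm(a)]
\item For each $t_0\in(0,T]$ there is $C=C(t_0,T,\nu,\sigma)$ such that, for all $k\in\Z$,
\[
\P\bigl(u\not\equiv0\text{ on }[t_0,T]\times[k-1,k+1]\bigr)\le C\,\E\int_\R e^{-|x-k|}\,\mu_0(\ud x).
\]
\item Almost surely on $\{\mu_0(\R)<\infty\}$, the set $\bigcup_{t\in[t_0,T]}\supp u(t)$ is bounded for every $t_0\in(0,T]$.
\item Suppose that $u$ extends continuously to $[0,T]\times\R$. Then $\bigcup_{t\in[0,T]}\supp u(t)$ is bounded almost surely on the event that $\mu_0$ has compact support.
\end{enumerate}
\end{theorem}

\begin{remark}
A coefficient satisfying \cite[Assumption 2.1]{HKY26} satisfies Assumption \ref{asp:sigma} and has $g_-(\ep)^2\ge c\,\ep^{\lambda-2}$ near zero with $\lambda<2$. So part (b) contains Theorems 2.6 and 2.10(b) of \cite{HKY26}, without their uniqueness, Sobolev and weighted moment assumptions.
\end{remark}

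The next two theorems show that both conditions in \eqref{eq:criterion} are necessary.

\begin{theorem}[Persistence of infinite mass]\label{thm:mass}
Almost surely on $\{\mu_0(\R)=\infty\}$, we have $\int_\R u(t,x)\,\ud x=\infty$ for every $t\in(0,T]$. In particular, no $u(t)$ has compact support.
\end{theorem}

\begin{theorem}[Positivity and extinction]\label{thm:pos}\leavevmode
\begin{enumerate}[\rm(a)]
\item If $I_2(g_+)=\infty$, then almost surely, for every $t\in(0,T]$, either $u(t,\cdot)\equiv0$ or $u(t,x)>0$ for all $x\in\R$.
\item If $I_4(g_+)=\infty$, then $u>0$ on $(0,T]\times\R$ almost surely on $\{\mu_0\ne0\}$.
\item Let $I_4(g_-)<\infty$, $t_0\in(0,T]$ and $\delta>0$. There is $m_*=m_*(\delta,t_0,T,\nu,\sigma)>0$ such that, if $\supp\mu_0\subset[-1,1]$ and $\E\mu_0(\R)\le m_*$, then $u\equiv0$ on $[t_0,T]\times\R$ with probability at least $1-\delta$.
\end{enumerate}
\end{theorem}

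\begin{corollary}\label{cor:iff}
Let $\sigma$ be regular. Almost surely on $\{\mu_0\neq0\}$, the support of $u(t)$ is compact for all $t\in(0,T]$ if and only if \eqref{eq:criterion} holds.
\end{corollary}

\begin{proof}
By Remark \ref{rem:regular}, sufficiency is Theorem \ref{thm:shrink}(b). Finite mass is necessary by Theorem \ref{thm:mass}. If $\mu_0\ne0$, then $u(t)\not\equiv0$ for small $t$, because $u(t)\to\mu_0$ vaguely. If the integral diverges, Theorem \ref{thm:pos}(a) gives $\supp u(t)=\R$ at those times.
\end{proof}

In the same way, Theorems \ref{thm:shrink}(c) and \ref{thm:pos}(a) show that \eqref{eq:conj} is necessary and sufficient for CSP in the setting of \cite{HKY24}.

\begin{example}
Let $\sigma(z)=z^\gamma$ with $\gamma\in(0,1)$, and let $\mu_0(\ud x)=(1+x^2)^{-\alpha/2}\,\ud x$. The support shrinks instantaneously exactly when $\alpha>1$. For $\gamma>1/2$, the moment condition of \cite{HKY26} reads $\alpha>1/(2-2\gamma)$.

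If $\sigma(z)=z|\log z|^\beta$ near zero and $0<\mu_0(\R)<\infty$, there are three regimes. For $\beta\le1/4$ the solution is positive everywhere at all positive times. For $1/4<\beta\le1/2$ it is positive everywhere whenever it is not identically zero, but it can die out in finite time. For $\beta>1/2$ its support is compact at all positive times.
\end{example}

\begin{remark}
Our results concern every solution that exists; for existence see \cite{MP92,Shi94} and \cite[Theorem 2.10(a)]{HKY26}. If $\sigma$ is not regular and oscillates strongly near zero, it can happen that $I_2(g_+)<\infty=I_2(g_-)$. We do not decide whether shrinking occurs for such coefficients.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

The formal adjoint of $L$ is
\[
L^*\varphi=a\varphi''+\tilde b\varphi'+\tilde c\varphi,\qquad \tilde b=2a'-b,\quad \tilde c=a''-b'+c,
\]
and $|\tilde b|,|\tilde c|\le2\nu$. Let $C_{\rm tem}$ be the space of continuous $f$ such that $e^{-\delta|x|}f(x)$ is bounded for every $\delta>0$. The following definition covers both notions of solution in \cite[Definition 3.2]{HKY26}.

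\begin{definition}\label{def:sol}
A \emph{nonnegative solution} of \eqref{eq:SPDE} is an adapted field $u\ge0$, continuous on $(0,T]\times\R$ and with $u(t)\in C_{\rm tem}$ for $t\in(0,T]$, with the following property. For every $\varphi\in C_c^\infty(\R)$, almost surely, $\int_0^T\!\int(u|\varphi|+\sigma(u)^2\varphi^2)\,\ud x\,\ud t<\infty$ and
\begin{equation}\label{eq:weak}
(u(t),\varphi)=(\mu_0,\varphi)+\int_0^t(u,L^*\varphi)\,\ud s+\int_0^t\!\!\int\sigma(u)\varphi\,\xi(\ud s,\ud x),\qquad 0<t\le T .
\end{equation}
\end{definition}

We put $u(0):=\mu_0$. By approximation, \eqref{eq:weak} holds for $\varphi\in C_c^2$, and $(u(t),\varphi)$ is continuous on $[0,T]$. Let $\phi(t,\cdot)$ be adapted, supported in a fixed compact set, and Lipschitz in $t$ with values in $C^2$. Discretizing time in \eqref{eq:weak} gives the usual product rule at positive times:
\begin{equation}\label{eq:product}
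\ud(u,\phi)=(u,\partial_t\phi+L^*\phi)\,\ud t+\int\sigma(u)\phi\,\xi(\ud t,\ud x).
\end{equation}
Our assumptions are invariant under spatial translations. Also, since $\sigma(0)=0$, for $\Omega_0\in\cF_0$ the field $\ind_{\Omega_0}u$ is a solution with initial measure $\ind_{\Omega_0}\mu_0$.

The only result we need from the regularity theory of SPDEs is the following case of Krylov's $L_p$-estimate.

\begin{theorem}[Krylov \cite{Kry99}]\label{thm:krylov}
Let $p\ge40$, $s\in[0,T)$, and let $\tau\in[s,T]$ be a stopping time. Let $w,f_0,f_1,f_2$ be predictable fields that are bounded on $(s,\tau]$ and vanish for $x$ outside a fixed compact set. Suppose that $w$ is continuous, $w(s)=0$, and
\[
\partial_tw=aw''+f_0+f_1'+f_2\,\xi\quad\text{on }(s,\tau]
\]
in the weak sense. Then
\[
\E\|w\|_{C^{1/10}([s,\tau]\times\R)}^p\le C(p,\nu,T)\,\E\int_s^\tau\!\!\int\bigl(|f_0|^p+|f_1|^p+|f_2|^p\bigr)\,\ud x\,\ud t .
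\]
\end{theorem}

This follows from \cite[Theorems 5.1 and 7.2]{Kry99}, which are also recalled in \cite[Section 3]{HKY26}. Indeed, the right side controls $f_0+f_1'$ in $H_p^{-8/5}$ and the noise term in $H_p^{-3/5}(\ell_2)$ (see \cite[Lemma 3.9]{HKY26}). Theorem 5.1 gives a solution in $\mathcal H_p^{2/5}$ with the corresponding bound, and it equals $w$ by uniqueness in $\mathcal H_p^0$. Theorem 7.2 bounds its norm in $C^{1/8-1/p}([s,\tau];H_p^{0.14})$, and $H_p^{0.14}\subset C^{1/10}$.

We use a local version that requires only an $L_1$-bound and retains the probability that $u$ is present.

\begin{lemma}\label{lem:holder}
Let $p\ge40$, $s\in(0,T)$, $\ell\in(0,1]$ and $M\ge1$. Define
\begin{gather*}
\cN:=\{u\not\equiv0\text{ on }[s,T]\times[-3,3]\},\qquad
\tau:=\inf\Bigl\{t\in[s,T]:\int_s^t\!\!\int_{-3}^3u\ge M\Bigr\}\wedge T,\\
H:=\|u\|_{C^{1/10}([s+\ell,\tau]\times[-2,2])}.
\end{gather*}
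Then $\E H^p\le C\ell^{-p^2}\P(\cN)$, where $C$ also depends on $p$ and $M$. In particular, $u$ is almost surely locally $\frac1{10}$-H\"older continuous on $(0,T]\times\R$.
\end{lemma}

\begin{proof}
Take a smooth $\chi(t,x)\in[0,1]$ that equals $1$ on $[s+\ell,T]\times[-2,2]$, vanishes if $t\le s$ or $|x|\ge5/2$, and satisfies $\ell|\partial_t\chi|+|\chi'|+|\chi''|\le C$. Put $\psi=\chi^{2p}$ and $w=\psi u$. By \eqref{eq:product}, $w$ solves the equation in Theorem \ref{thm:krylov} with
\[
f_0=(\partial_t\psi+L^*\psi-a''\psi)u,\qquad f_1=(b\psi-2a\psi')u,\qquad f_2=\psi\sigma(u).
\]
We have $|f_0|+|f_1|\le C\ell^{-1}\chi^{2p-2}u$ and $(\chi^{2p-2}u)^p=w^{p-1}u$. Since $\sigma(0)=0$, we also have $|f_2|\le\Lambda\psi(\ind_\cN+u)$. Hence
\[
|f_0|^p+|f_1|^p+|f_2|^p\le C\ell^{-p}\ind_\cN\ind_{\{|x|\le3\}}(1+w^{p-1}u).
\]
Let $\tau_m:=\tau\wedge\inf\{t\ge s:\max_{|x|\le3}u(t,x)\ge m\}$ and $H_m:=\|w\|_{C^{1/10}([s,\tau_m]\times\R)}$. Theorem \ref{thm:krylov} shows that $\E H_m^p<\infty$. Together with the definition of $\tau$ and Young's inequality, it gives
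\[
\E H_m^p\le C\ell^{-p}\,\E\bigl[\ind_\cN(1+H_m^{p-1})\bigr]\le\tfrac12\E H_m^p+C\ell^{-p^2}\P(\cN).
\]
Since $\tau_m=\tau$ for large $m$, Fatou's lemma proves the estimate. The last assertion follows by translation, because $\tau=T$ for large $M$.
\end{proof}

H\"older bounds turn small integrals into small values. Set $A:=62$ for the rest of the paper. For $\ep\in(0,1/2)$ let $Q=[t-\ep^{30},t]\times[x-\ep^{30},x+\ep^{30}]$. Then
\begin{equation}\label{eq:interp}
\|u\|_{C^{1/10}(Q)}\le\ep^{-1}\quad\text{and}\quad\int_Qu\le\ep^A\qquad\Longrightarrow\qquad u(t,x)<\ep,
\end{equation}
since the mean of $u$ on $Q$ is at most $\ep^2$ and differs from $u(t,x)$ by at most $\ep^2$.

Our last tool is a one-sided inequality of Burkholder's type \cite{Bur75}. We include the short proof.

\begin{lemma}\label{lem:onesided}
Let $M$ be a continuous local martingale on $[0,T]$ with $M_0=0$, and let $Z:=\sup_t(-M_t)$. Then $\E\langle M\rangle_T^{1/4}\le8\,\E Z^{1/2}$.
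\end{lemma}

\begin{proof}
For $\lambda>0$ let $\tau:=\inf\{t:|M_t|=\lambda\}\wedge T$. Since $\E M_\tau=0$, we have $\E|M_\tau|\le2\E[Z\wedge\lambda]$. Also $\E\langle M\rangle_\tau=\E M_\tau^2\le\lambda\E|M_\tau|$. Therefore
\[
\P(\langle M\rangle_T>\lambda^2)\le\P(|M_\tau|=\lambda)+\P(\langle M\rangle_\tau>\lambda^2)\le4\lambda^{-1}\E[Z\wedge\lambda].
\]
Integrate against $\frac12\lambda^{-1/2}\,\ud\lambda$.
\end{proof}

\section{Persistence of local mass and a priori estimates}\label{sec:lower}

This section uses only Assumptions \ref{asp:sigma} and \ref{asp:L}. We bound the rate at which a local mass can decrease. From this we derive a first moment estimate and Theorem \ref{thm:mass}.

\subsection{A lower bound for local masses}

Fix $n:=200$ and $\Phi(z):=(1-z^2)_+^n$. For $|z|<1$,
\[
\frac{\Phi'}{\Phi}=-\frac{2nz}{1-z^2},\qquad
\frac{\Phi''}{\Phi}=\frac{4n(n-1)z^2}{(1-z^2)^2}-\frac{2nz^2}{1-z^2}-2n .
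\]
It follows that
\begin{equation}\label{eq:Phi}
\frac{\Phi''}{\Phi}\ge\Bigl(1-\frac3{2n}\Bigr)\Bigl(\frac{\Phi'}{\Phi}\Bigr)^2-2n,\qquad
\Bigl|\frac{z\Phi'}{\Phi}\Bigr|\le\frac1{2n}\Bigl(\frac{\Phi'}{\Phi}\Bigr)^2 .
\end{equation}
We use test functions
\begin{equation}\label{eq:phi}
\phi(t,x)=\Phi\Bigl(\frac{x-y}{r(t)}\Bigr),\qquad\text{and write}\quad P:=\frac{|\phi'|}{\phi}\quad\text{on }\{\phi>0\}.
\end{equation}
Here $y\in\R$, and $r$ is adapted and uniformly Lipschitz, with values in a compact subset of $(0,1]$.

\begin{lemma}\label{lem:lower}
Let $\ep,\eta,s>0$, $q\ge1$ and $G\ge1\vee g_+(\ep)$. Let $S\le S'$ be stopping times in $[s,T]$. Suppose that $\kappa$ is a bounded predictable process such that, for almost every $t\in[S,S']$,
\begin{equation}\label{eq:barrier}
\partial_t\phi+a\phi''\ge\bigl(\eta P^2-\kappa(t)\bigr)\phi\qquad\text{on }\{\phi>0\}.
\end{equation}
Put $Y(t):=(u(t)+\ep,\phi(t))$. There is $C_*=C_*(\nu,\eta,q)$ such that, for all $\lambda>0$,
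\[
\P\Bigl(Y(t)\le\lambda Y(S)\exp\Bigl\{-\int_S^t(\kappa+C_*G^4)\Bigr\}\text{ for some }t\in[S,S']\Bigm|\cF_S\Bigr)\le(2\lambda)^q .
\]
\end{lemma}

\begin{proof}
In this proof constants depend only on $\nu,\eta,q$.

\emph{Step 1: The localized equation.}
Put $v=u+\ep$, $V=\sigma(u)/v$ and $w=v\phi$. Then $|V|\le G$ and $Y=(w,1)>0$. Since $\int L^*\varphi=\int c\varphi$ for $\varphi\in C^2_c$, \eqref{eq:product} gives, for smooth $\psi$,
\begin{equation}\label{eq:w}
\ud(w,\psi)=(w,a\psi''+B\psi'+\Gamma\psi)\,\ud t+\int Vw\psi\,\xi(\ud t,\ud x),
\end{equation}
where
\[
B=\tilde b+\frac{2a\phi'}{\phi},\qquad
\Gamma=\frac{\partial_t\phi+a\phi''+\tilde b\phi'}{\phi}+\tilde c-\frac{c\,\ep}{v}.
\]
The products $\phi B$, $\phi\Gamma$ and $\phi P^2$ are bounded. By \eqref{eq:barrier} and Young's inequality,
\begin{equation}\label{eq:BGamma}
|B|\le2\nu(1+P),\qquad\Gamma\ge\tfrac\eta2P^2-\kappa-C .
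\end{equation}

\emph{Step 2: A quadratic functional.}
Let $h:=(3q\nu G^2)^{-1}$ and $K(x):=e^{-|x|/h}$. Define
\[
\rho:=w/Y,\qquad F:=K*\rho,\qquad W:=(w,K*w),\qquad U:=W/Y^2=(\rho,F).
\]
Since $\rho$ is a continuous probability density,
\begin{equation}\label{eq:F}
0\le F\le 1,\qquad 0\le U\le1,\qquad|F'|\le h^{-1},\qquad F''=h^{-2}F-2h^{-1}\rho .
\end{equation}
We claim that
\begin{align*}
\frac{\ud Y}{Y}&=(\rho,\Gamma)\,\ud t+\int V\rho\,\xi(\ud t,\ud x),\\
\frac{\ud W}{Y^2}&=\bigl[2(\rho,aF''+BF'+\Gamma F)+(V^2,\rho^2)\bigr]\ud t+2\int V\rho F\,\xi(\ud t,\ud x).
\end{align*}
The first identity is \eqref{eq:w} with $\psi=1$. For the second, stop so that $v$ is bounded on $[y-1,y+1]$, and replace $K$ by its convolution $K_\delta$ with a centered Gaussian density of variance $\delta$. Then $(w,K_\delta*w)$ is the integral of $|(w,e^{i\vartheta\cdot})|^2$ against a rapidly decreasing function of $\vartheta$. It\^o's formula, \eqref{eq:w} and the stochastic Fubini theorem give the identity for $K_\delta$, with a factor $K_\delta(0)$ in front of $(V^2,\rho^2)$. As $\delta\downarrow0$, we have $K_\delta(0)\to1$. Moreover, $K_\delta*w(t)\to K*w(t)$ boundedly in $C^2$, because $w(t)$ is continuous with compact support. Dominated convergence proves the claim.

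It\^o's formula for $U=WY^{-2}$ now yields
\begin{align*}
\ud U={}&\bigl[2(\rho,aF''+BF')+2(\rho,\Gamma(F-U))+(V^2\rho^2,1+3U-4F)\bigr]\ud t\\
&+2\int V\rho(F-U)\,\xi(\ud t,\ud x).
\end{align*}

\emph{Step 3: The corrected logarithm.}
Let $\Xi:=1-\frac12(F-U)$. Then $\frac12\le\Xi\le\frac32$ and $(\rho,\Xi)=1$. By Step 2,
\[
\ud\bigl(\log Y-\tfrac14U\bigr)=\mathcal D\,\ud t+\ud M,\qquad M_t:=\int_S^t\!\!\int V\rho\,\Xi\;\xi(\ud t',\ud x),
\]
where
\[
\mathcal D=(\rho,\Gamma\Xi)-\tfrac12(\rho,aF'')-\tfrac12(\rho,BF')-\tfrac14(V^2\rho^2,3+3U-4F).
\]
By \eqref{eq:BGamma}, \eqref{eq:F} and Young's inequality, these four terms, taken with their signs, are at least
\[
\tfrac\eta4(\rho,P^2)-\kappa-C,\qquad
\frac{\|\rho\|_{L_2}^2}{\nu h}-\frac{C}{h^2},\qquad
-\tfrac\eta4(\rho,P^2)-\frac C{h^2},\qquad
-\tfrac32G^2\|\rho\|_{L_2}^2,
\]
respectively. Thus $\mathcal D\ge-\kappa-C_*G^4+(3q-\frac32)G^2\|\rho\|_{L_2}^2$. On the other hand, $\ud\langle M\rangle\le\frac94G^2\|\rho\|_{L_2}^2\,\ud t$, and $3q-\frac32\ge\frac{9q}8$. Since $0\le U\le1$, we obtain
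\[
\log\frac{Y(t)}{Y(S)}+\int_S^t(\kappa+C_*G^4)\ge-\frac14+M_t+\frac q2\langle M\rangle_t .
\]
On the event in the statement, the nonnegative local martingale $\exp(-qM-\frac{q^2}2\langle M\rangle)$ therefore reaches $(e^{1/4}\lambda)^{-q}$. The maximal inequality finishes the proof.
\end{proof}

For $k\in\Z$ set
\[
\phi_k(x):=\Phi(x-k),\qquad Y_k(t):=(u(t),\phi_k),\quad 0\le t\le T .
\]
By \eqref{eq:Phi}, $\phi_k$ satisfies \eqref{eq:barrier} with $\eta=1/(2\nu)$ and $\kappa=2n\nu$. In particular, $L^*\phi_k\ge-C_1\phi_k$ for some $C_1=C_1(\nu)>0$. Note also that $\phi_k\ge\Phi(1/2)>0$ on $[k-\frac12,k+\frac12]$.

\begin{corollary}\label{cor:persist}
For every stopping time $S\in[0,T]$ and all $k\in\Z$, $\ell\ge1$ and $M>0$,
\[
\P\Bigl(\inf_{[S,T]}Y_k<\ell\Bigm|\cF_S\Bigr)\le\frac{C\ell}M\qquad\text{on }\{Y_k(S)\ge M\}.
\]
\end{corollary}

\begin{proof}
If $S\ge s>0$, use Lemma \ref{lem:lower} with $\ep=q=1$ and $G=\Lambda$, noting that $Y_k\le Y\le Y_k+2$. In general, apply this case to $S\vee s$ and $M/2$. Then let $s\downarrow0$, using the continuity of $Y_k$ and Fatou's lemma.
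\end{proof}

\subsection{A first moment estimate}

Definition \ref{def:sol} gives no growth bound that is uniform as $t\downarrow0$. So we must first rule out mass entering from infinity at time zero.

\begin{lemma}\label{lem:moment}
For $k\in\Z$ let $m_k:=\E\int e^{-|x-k|}\mu_0(\ud x)$. Then
\[
\E\int_0^T\!\!\int_{k-3}^{k+3}u\,\ud x\,\ud t\le Cm_k .
\]
\end{lemma}

\begin{proof}
Apply Corollary \ref{cor:persist} at the first time when $Y_j\ge e^{|j|/2}$. This gives
\[
\P\Bigl(\max_{[0,T]}Y_j\ge e^{|j|/2},\ Y_j(T)<e^{|j|/4}\Bigr)\le Ce^{-|j|/4}.
\]
Since $u(T)\in C_{\rm tem}$, the Borel--Cantelli lemma shows that almost surely
\begin{equation}\label{eq:tempered}
\max_{[0,T]}Y_j<e^{|j|/2}\qquad\text{for all but finitely many }j\in\Z .
\end{equation}

Assume $m_k<\infty$ and put $\zeta(x)=1/\cosh(x-k)$. For $R\ge1$ let $\zeta_R=\zeta\,\chi(\cdot/R)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ on $[-1,1]$. Then $L^*\zeta_R\le C_2\zeta_R+C_2\zeta\ind_{\{|x|\ge R\}}$ with $C_2=C_2(\nu)$. Hence
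\[
0\le e^{-C_2t}(u(t),\zeta_R)\le(\mu_0,\zeta)+e_R(t)+M_t,\qquad
e_R(t):=C_2\int_0^t\!\!\int_{|x|\ge R}u\zeta,
\]
for a continuous local martingale $M$ with $M_0=0$. Fix $\delta>0$ and stop when $e_R$ reaches $\delta$. The stopped $M$ is bounded below by the integrable variable $-(\mu_0,\zeta)-\delta$, so it is a supermartingale. It follows that
\[
\E\bigl[(u(t),\zeta_R)\ind_{\{e_R(T)<\delta\}}\bigr]\le e^{C_2T}(2m_k+\delta).
\]
By \eqref{eq:tempered}, $e_R(T)\to0$ almost surely as $R\to\infty$. Fatou's lemma and $\delta\downarrow0$ give $\E(u(t),\zeta)\le Cm_k$ for each $t$, which implies the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mass}}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
If $\mu_0(\R)=\infty$, then $\sum_{k\in\mathbb I}Y_k(0)=\infty$ for $\mathbb I=2\Z$ or for $\mathbb I=2\Z+1$. Fix one of these sets, and let $\Omega_0\in\cF_0$ be the event that its sum diverges. It suffices to show that
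\[
\mathcal B:=\Omega_0\cap\Bigl\{\sum_{k\in\mathbb I}Y_k(t)<\infty\text{ for some }t\in(0,T]\Bigr\}
\]
is a null set.

The processes $X_k(t):=e^{C_1t}Y_k(t)$, $k\in\mathbb I$, are continuous local submartingales. Their martingale parts are orthogonal, because $\phi_k\phi_j=0$ for distinct $k,j\in\mathbb I$. Fix $M>0$ and define
\[
S_k:=\inf\{t\in[0,T]:X_k(t)\ge M\},\qquad
Z_k(t):=1-\frac{X_k(t\wedge S_k)\wedge M}{2M}\in[\tfrac12,1].
\]
By It\^o's formula, $\prod_{k\in\mathbb I,\,|k|\le l}Z_k$ is a bounded nonnegative supermartingale. On $\Omega_0$ its initial value tends to $0$ as $l\to\infty$. The maximal inequality then shows that, almost surely on $\Omega_0$, $\prod_{k\in\mathbb I}Z_k(t)=0$ for all $t\in[0,T]$. This product would be positive if $\sum_{k\in\mathbb I}Y_k(t)<\infty$ and $S_k\le t$ for only finitely many $k$. So, almost surely on $\mathcal B$, there is a time $t$ such that
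\begin{equation}\label{eq:io}
S_k\le t\text{ for infinitely many }k\in\mathbb I,\qquad Y_k(t)<1\text{ for all but finitely many }k\in\mathbb I .
\end{equation}

For $m<l$ let $S:=\min\{S_k:k\in\mathbb I,\ m\le|k|\le l\}$, and let $k^*$ be the least index attaining the minimum. Put
\[
E_{m,l}:=\Bigl\{S\le T,\ \inf_{[S,T]}Y_{k^*}<1\Bigr\}.
\]
The events $\{S\le T,\,k^*=k\}$ are disjoint and belong to $\cF_{S\wedge T}$, and $Y_k(S)\ge e^{-C_1T}M$ on each of them. Corollary \ref{cor:persist} gives $\P(E_{m,l})\le C/M$. By \eqref{eq:io}, $\mathcal B\subset\liminf_m\liminf_lE_{m,l}$ up to a null set. By Fatou's lemma the last event has probability at most $C/M$. Let $M\to\infty$.
\end{proof}

\section{Local extinction and proof of Theorem \ref{thm:shrink}}\label{sec:ext}

We show that $u$ decays exponentially away from the parabolic boundary of any rectangle on which the noise is strong. We then iterate this estimate over decreasing heights.

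\subsection{Decay of a fractional moment}

\begin{lemma}\label{lem:decay}
There is $C_0=C_0(\nu)\ge1$ with the following property. Let $G>0$ satisfy $h:=C_0G^{-2}\le1$. For $s\in(0,T)$ and $R\ge1$ put
\[
D:=[s,T]\times[-R,R],\qquad D^{(k)}:=[s+kh^2,T]\times[-R+kh,R-kh].
\]
Let $\tau\in[s,T]$ be a stopping time such that $u\le1$ and $|\sigma(u)|\ge Gu$ at all points of $D$ with $t<\tau$. Then, for every integer $k\ge1$,
\[
\E\Bigl(\int_{D^{(k)}}u\,\ind_{\{t<\tau\}}\Bigr)^{1/2}\le CRh^{-3/2}e^{-k}\,\P(u\not\equiv0\text{ on }D).
\]
\end{lemma}

\begin{proof}
Let $X(t,x)$ and $X^*(t,x)$ be the integrals of $u\ind_{[s,\tau)}$ over
\[
Q(t,x):=[t-h^2,t]\times[x-h,x+h]\quad\text{and}\quad Q^*(t,x):=[t-2h^2,t]\times[x-2h,x+2h],
\]
respectively. Fix $(t,x)\in D^{(2)}$. Choose a smooth $\psi$ on $Q^*(t,x)$ with values in $[0,1]$ that equals $1$ on $Q(t,x)$, vanishes near the bottom and the sides of $Q^*(t,x)$, and satisfies $|\partial_t\psi+L^*\psi|\le C(\nu)h^{-2}$.

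Let $M$ be the stochastic integral of $\ind_{[s,\tau)}\sigma(u)\psi$ on $[t-2h^2,t]$. Since $(u,\psi)\ge0$, \eqref{eq:product} gives $\sup(-M)\le C(\nu)h^{-2}X^*(t,x)$. By the Cauchy--Schwarz inequality,
\[
\langle M\rangle_t\ge G^2\int_{Q(t,x)}u^2\ind_{[s,\tau)}\ge\frac{G^2X(t,x)^2}{2h^3}.
\]
Lemma \ref{lem:onesided} now implies
\[
\E X(t,x)^{1/2}\le C(\nu)(G^2h)^{-1/4}\,\E X^*(t,x)^{1/2}\le\frac1{4e}\,\E X^*(t,x)^{1/2},
\]
provided that $C_0=G^2h$ is large enough.

The variable $X^*(t,x)$ is the sum of the four variables $X(t,x\pm h)$ and $X(t-h^2,x\pm h)$. Put $\alpha_k:=\sup_{D^{(k)}}\E X^{1/2}$, with $\alpha_k=0$ if $D^{(k)}$ is empty. Subadditivity of the square root gives $\alpha_{k+1}\le\alpha_k/e$ for $k\ge1$. Moreover, $\alpha_1\le(2h^3)^{1/2}\P(u\not\equiv0\text{ on }D)$. Finally, $D^{(k)}$ is covered by at most $CRh^{-3}$ boxes $Q(t,x)$ with $(t,x)\in D^{(k)}$. One more use of subadditivity proves the lemma.
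\end{proof}

\subsection{Extinction in a rectangle}

\begin{proposition}\label{prop:local}
Suppose that $I_2(g_-)<\infty$. There is $N_*=N_*(T,\nu,\sigma)$ such that, if $N\ge N_*$, $0<s\le T-3/N$ and $D=[s,T]\times[-3,3]$, then
\[
\P\Bigl(u\not\equiv0\text{ on }[s+3/N,T]\times[-1,1],\ \int_Du<e^{-AN}\Bigr)\le e^{-2AN}\,\P(u\not\equiv0\text{ on }D).
\]
\end{proposition}

\begin{proof}
Let $\cN:=\{u\not\equiv0\text{ on }D\}$. Throughout, $N$ is large in terms of $T,\nu,\sigma$.

\emph{Step 1: Scales.}
For $j\ge0$ define
\begin{equation}\label{eq:scales}
\begin{gathered}
N_j:=2^jN,\qquad\ep_j:=e^{-N_j},\qquad G_j:=g_-(\ep_j)\wedge N_j,\qquad h_j:=C_0G_j^{-2},\\
k_j:=\lceil4AN_j\rceil,\qquad s_0:=s+2/N,\qquad s_{j+1}:=s_j+(k_j+1)h_j^2 .
\end{gathered}
\end{equation}
Since $g_-(e^{-y})$ is nondecreasing in $y$,
\[
\delta(N):=\sum_{j\ge0}\frac{N_j}{G_j^2}\le\frac2N+2\int_{N/2}^\infty\frac{\ud y}{g_-(e^{-y})^2}\longrightarrow0\qquad(N\to\infty).
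\]
We have $N_j^{-2}\le h_j\le C_0\delta(N)/N\le1$. Consequently,
\[
\sum_j(k_j+1)h_j\le C\delta(N)<\frac12,\qquad
\sum_j(k_j+1)h_j^2\le\frac{C\delta(N)^2}N<\frac1N,\qquad
\ep_{j+1}^{30}\le h_j^2 .
\]
Let $R_0:=3/2$, $R_{j+1}:=R_j-(k_j+1)h_j$ and $D_j:=[s_j,T]\times[-R_j,R_j]$. In the notation of Lemma \ref{lem:decay} with $h=h_j$, we have $D_{j+1}=D_j^{(k_j+1)}$. Every $D_j$ contains $[s+3/N,T]\times[-1,1]$.

\emph{Step 2: Exceptional events.}
Let $H$ be the norm in Lemma \ref{lem:holder} with $p=130$, $\ell=1/N$ and $M=1$. Then
\begin{equation}\label{eq:badH}
\P(H>e^N)\le CN^{p^2}e^{-130N}\,\P(\cN).
\end{equation}
Define
\begin{equation}\label{eq:J}
\tau_j:=\inf\Bigl\{t\in[s_j,T]:\max_{|x|\le R_j}u(t,x)\ge\ep_j\Bigr\}\wedge T,\qquad
J_j:=\int_{D_j^{(k_j)}}u\,\ind_{\{t<\tau_j\}} .
\end{equation}
Before $\tau_j$ we have $u<\ep_j$ on $D_j$, and so $|\sigma(u)|\ge G_ju$ there. Lemma \ref{lem:decay} and Markov's inequality give
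\begin{equation}\label{eq:badJ}
\P(J_j>\ep_{j+1}^A)\le Ce^{AN_j}R_jh_j^{-3/2}e^{-k_j}\,\P(\cN)\le CN_j^3e^{-3AN_j}\,\P(\cN).
\end{equation}
Since $2A=124<130$, the union of the events in \eqref{eq:badH} and \eqref{eq:badJ} has probability at most $e^{-2AN}\P(\cN)$.

\emph{Step 3: Induction.}
Suppose that none of these events occurs and that $\int_Du<e^{-AN}=\ep_0^A$. The stopping time in Lemma \ref{lem:holder} then equals $T$. So the H\"older norm of $u$ on $[s+1/N,T]\times[-2,2]$ is at most $1/\ep_0$, and \eqref{eq:interp} gives $u<\ep_0$ on $D_0$.

If $u<\ep_j$ on $D_j$, then $\tau_j=T$, and the integral of $u$ over $D_j^{(k_j)}$ is $J_j\le\ep_{j+1}^A$. For $(t,x)\in D_{j+1}$, the rectangle in \eqref{eq:interp} with $\ep=\ep_{j+1}$ lies in $D_j^{(k_j)}$. Hence $u<\ep_{j+1}$ on $D_{j+1}$. It follows that $u=0$ on $\bigcap_jD_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shrink}}

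\begin{proof}[Proof of Theorem \ref{thm:shrink}]
(a) Put $p_k(t):=\P(u\not\equiv0\text{ on }[t,T]\times[k-1,k+1])$. Proposition \ref{prop:local}, translated by $k$, and Lemma \ref{lem:moment} give
\[
p_k(s+3/N)\le Ce^{AN}m_k+e^{-2AN}\bigl(p_{k-2}(s)+p_k(s)+p_{k+2}(s)\bigr).
\]
Fix $l\in\Z$ and let $\pi(t):=\sup_ke^{-|k-l|}p_k(t)\le1$. Since $m_k\le e^{|k-l|}m_l$ and $1+2e^2<16$,
\begin{equation}\label{eq:recursion}
\pi(s+3/N)\le Ce^{AN}m_l+16e^{-2AN}\pi(s),\qquad N\ge N_*,\quad0<s\le T-3/N .
\end{equation}
Choose $N>N_*\vee1\vee(6/t_0)$. Put $N_i:=2^iN$ and $t_{i+1}:=t_i-3/N_i$, starting from the given $t_0$. All $t_i$ are positive. By \eqref{eq:recursion}, the numbers $y_i:=e^{-AN_i}\pi(t_i)\in[0,1]$ satisfy
\[
y_i\le Cm_l+16e^{-AN_i}y_{i+1}\le Cm_l+\tfrac12y_{i+1}.
\]
Thus $y_0\le2Cm_l$, and $p_l(t_0)\le\pi(t_0)\le2Ce^{AN}m_l$.

(b) After multiplying $u$ by $\ind_{\{\mu_0(\R)\le M\}}$, with $M$ an arbitrary integer, we may assume that $\E\mu_0(\R)<\infty$. Then $\sum_km_k<\infty$, so $\sum_kp_k(t_0)<\infty$ by (a). Apply the Borel--Cantelli lemma for each $t_0=T/i$, $i\ge1$.

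(c) In the same way we may assume that $\mu_0(\R)\le M$ and $\supp\mu_0\subset[-M,M]$. Then $m_k\le Me^{M-|k|}$. If $|k|>M+3$, then $u(0,\cdot)=0$ on $[k-3,k+3]$. On this strip, extend $u$ by zero to $t\in[-1,0]$. At negative times take $L=\partial_x^2$ and an independent white noise. The extension is continuous and solves the equation in the strip.

The proofs of Lemmas \ref{lem:holder} and \ref{lem:decay} and of Proposition \ref{prop:local} use nothing about $u$ outside the rectangle $D$. So, after a shift of time, the proposition applies with $s=-1$ and $N=|k|/(2A)$ when $|k|$ is large. With Lemma \ref{lem:moment} it gives
\[
\P\bigl(u\not\equiv0\text{ on }[0,T]\times[k-1,k+1]\bigr)\le e^{-|k|}+Ce^{|k|/2}m_k .
\]
This is summable in $k$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Propagation of zeros and proof of Theorem \ref{thm:pos}}\label{sec:pos}

We now apply Lemma \ref{lem:lower} to a test function whose support contracts almost to a point. This shows that a very small value of $u$ forces $u$ to have been small on a whole interval slightly earlier.

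\subsection{A contracting test function}

For $N\ge1$ put
\[
G(N):=g_+(e^{-N})\vee\sqrt N,\qquad r_N:=\frac{\theta N}{G(N)^2},
\]
where $\theta=\theta(\nu)\in(0,1/(2n\nu^2)]$ is chosen in the next proof. Call $N$ \emph{admissible} if $N\in\{100^j:j\ge1\}$ and $G(N)\le N$. For admissible $N$ we have $\theta/N\le r_N\le\theta$.

\begin{proposition}\label{prop:spread}
Almost surely, for every compact $\mathcal K\subset(0,T]\times\R$, the following holds for all sufficiently large admissible $N$. If $(t,x)\in\mathcal K$ and $u(t,x)\le e^{-N/10}$, then there is $s\in[t-1/N,t]$ such that
\[
u(s,z)\le e^{-N/1000}\qquad\text{whenever }|z-x|\le r_N/2 .
\]
\end{proposition}

\begin{proof}
Write $G=G(N)$ and $\ep=e^{-N}$, where $N$ is admissible and so large that $\ep<r_N$.

\emph{Step 1: The barrier.}
Fix $(s,y)\in(0,T)\times\R$ and put $a_0(t):=a(t,y)$. Let $r$ solve
\begin{equation}\label{eq:r}
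\dot r=-a_0(t)\Bigl(\frac{2n-6}r+G^2\Bigr),\qquad r(s)=r_N,
\end{equation}
until the first time $S'$ at which $r=\ep$ or $t=T$, and keep $r$ constant afterwards. Then $r(t)$ is a deterministic function of $\int_s^ta_0$. In particular $r$ is adapted and $S'$ is a stopping time. The radius reaches $\ep$ when
\begin{equation}\label{eq:Theta}
\int_s^ta_0=\Theta:=\int_\ep^{r_N}\frac{\ud r}{(2n-6)/r+G^2},\qquad\text{and}\qquad\Theta\le\frac{\theta N}{G^4}\le\frac\theta N .
\end{equation}

Let $\phi$ and $P$ be as in \eqref{eq:phi}. By \eqref{eq:Phi} and $|z\Phi'|\le|\Phi'|$,
\[
\frac{\partial_t\phi}\phi\ge-a_0\Bigl(1-\frac6{2n}\Bigr)P^2-\nu G^2P,\qquad
\frac{\phi''}\phi\ge\Bigl(1-\frac3{2n}\Bigr)P^2-\frac{2n}{r^2}.
\]
On $\{\phi>0\}$ we have $|a-a_0|\le\nu\theta\le a_0/(2n)$. Therefore
\[
\frac{\partial_t\phi+a\phi''}\phi\ge\frac{a_0}nP^2-\nu G^2P-\frac{(2n+1)a_0}{r^2}.
\]
So \eqref{eq:barrier} holds with $\eta=1/(2n\nu)$ and $\kappa=(2n+1)a_0r^{-2}+n\nu^3G^4$.

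\emph{Step 2: A bound on a grid.}
By \eqref{eq:r} and \eqref{eq:Theta},
\[
\int_s^{S'}\frac{a_0}{r^2}\le\frac{\log(r_N/\ep)}{2n-6}\le\frac N{2n-6},\qquad S'-s\le\frac{\nu\theta N}{G^4}.
\]
Take $q=300$ and $C_*=C_*(\nu,\eta,q)$. Since $(2n+1)/(2n-6)=401/394<1.02$, we can choose $\theta=\theta(\nu)$ so that $\int_s^{S'}(\kappa+C_*G^4)\le1.03N$. By Lemma \ref{lem:lower} with $\lambda=e^{-N/100}$, the inequality
\begin{equation}\label{eq:harnack}
(u(s)+\ep,\phi(s))\le e^{1.04N}\,(u(S')+\ep,\phi(S'))
\end{equation}
fails with probability at most $2^{300}e^{-3N}$.

There are at most $CNe^{2N}$ points $(s,y)\in(\ep\Z)^2$ with $0<s<T$ and $|y|\le N$. By the Borel--Cantelli lemma, almost surely \eqref{eq:harnack} holds at all these points for all large admissible $N$. Fix an outcome for which this is so and $u$ is locally $\frac1{10}$-H\"older continuous. Below, $C_\omega$ may depend on the outcome and on $\mathcal K$, but not on $N,t,x$.

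\emph{Step 3: From a point to an interval.}
Let $(t,x)\in\mathcal K$ satisfy $u(t,x)\le e^{-N/10}$. Choose $y\in\ep\Z$ with $|x-y|\le\ep$. For large $N$ there is $s^*\in[t-\nu\theta/N,t)$ with $\int_{s^*}^ta_0=\Theta$. Choose $s\in\ep\Z$ with $s^*-\ep<s\le s^*$. Then $s\in[t-1/N,t)$. For the pair $(s,y)$ we have $r(S')=\ep$ and $S'\le t$. Moreover $\int_{S'}^ta_0=\int_s^{s^*}a_0$, so $t-S'\le\nu^2\ep$.

H\"older continuity gives $u(S',\cdot)+\ep\le C_\omega e^{-N/10}$ on $[y-\ep,y+\ep]$, which is the support of $\phi(S')$. By \eqref{eq:harnack},
\[
(u(s),\phi(s))\le C_\omega e^{1.04N}e^{-1.1N}=C_\omega e^{-0.06N}.
\]
Let $|z-x|\le r_N/2$. Since $r_N\ge\theta/N$, the interval $[z-e^{-N/20},z+e^{-N/20}]$ lies within distance $3r_N/4$ of $y$. Thus $\phi(s)\ge\Phi(3/4)$ on it. Averaging over this interval, we find
\[
u(s,z)\le C_\omega e^{N/20}e^{-0.06N}+C_\omega e^{-N/200}\le e^{-N/1000}
\]
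for large $N$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:pos}}

\begin{proof}[Proof of Theorem \ref{thm:pos}(a)]
By monotonicity,
\[
\int_N^{100N}\frac{\ud y}{g_+(e^{-y})^2}\le\frac{99N}{g_+(e^{-N})^2}.
\]
Since $I_2(g_+)=\infty$ and $r_N=\theta\min\{1,N/g_+(e^{-N})^2\}$, the sum of $r_N$ over $N\in\{100^j\}$ diverges. A term that is not admissible is at most $\theta/N$. Hence
\begin{equation}\label{eq:diverge}
\sum_{N\text{ admissible}}r_N=\infty .
\end{equation}

Work on the event of Proposition \ref{prop:spread}. Suppose that $u(t,x)=0$, and let $z\in\R$. Let $\mathcal K$ be the product of $[t/2,t]$ and the segment joining $x$ to $z$. Given a large $\bar N$, use \eqref{eq:diverge} to choose admissible $N_1>\dots>N_l\ge\bar N$ with $\sum_ir_{N_i}/2\ge|z-x|$. Choose points $x=x_0,x_1,\dots,x_l=z$ on the segment with $|x_i-x_{i-1}|\le r_{N_i}/2$.

Since $N_i/1000\ge N_{i+1}/10$, the proposition can be applied successively with $N_1,\dots,N_l$. It produces times $t=t_0\ge t_1\ge\dots\ge t_l$ with
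\[
t_{i-1}-t_i\le1/N_i,\qquad u(t_i,x_i)\le e^{-N_i/1000}.
\]
All these points lie in $\mathcal K$, because $t-t_i\le2/\bar N$. In particular, $u(t_l,z)\le e^{-\bar N/1000}$. Letting $\bar N\to\infty$, we get $u(t,z)=0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}(b)]
The function $g_+$ is either identically zero or bounded away from zero near the origin. So $I_4(g_+)=\infty$ implies both $I_2(g_+)=\infty$ and $I_4(1\vee g_+)=\infty$. If $\mu_0\ne0$, then some $Y_k$ is positive at all small times. By (a), it is enough to show that, for fixed $k$ and rational $s\in(0,T)$, the event
\[
\mathcal B:=\Bigl\{Y_k(s)>0,\ \min_{[s,T]}Y_k=0\Bigr\}
\]
has probability zero.

Let $N_j:=2^j$, $G_j:=1\vee g_+(e^{-N_j})$ and $S_j:=\inf\{t\in[s,T]:Y_k(t)\le e^{-N_j}\}\wedge T$. Apply Lemma \ref{lem:lower} to $\phi_k$ on $[S_j,S_{j+1}]$, with $\ep=e^{-N_{j+1}}$, $G=G_{j+1}$, $q=1$ and $\lambda=e^{-N_j/2}$. On $\mathcal B$ we have $Y_k(S_j)=e^{-N_j}$ for large $j$. The Borel--Cantelli lemma shows that, almost surely on $\mathcal B$ and for all large $j$,
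\[
3e^{-2N_j}\ge e^{-3N_j/2}\exp\bigl\{-CG_{j+1}^4(S_{j+1}-S_j)\bigr\}.
\]
Hence $S_{j+1}-S_j\ge N_{j+1}/(CG_{j+1}^4)$ for large $j$. The sum of the right sides diverges, because $I_4(1\vee g_+)=\infty$. This contradicts $S_j\le T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}(c)]
We run the iteration of Proposition \ref{prop:local} on the whole line. Take $s=t_0/2$ and the scales \eqref{eq:scales}. Now
\[
\sum_j(k_j+1)h_j^2\le C\sum_j\frac{N_j}{G_j^4}\le\frac C{N^3}+C\int_{N/2}^\infty\frac{\ud y}{g_-(e^{-y})^4}\longrightarrow0\qquad(N\to\infty).
\]
So for large $N$ we have $s_j<t_0$ and $\ep_{j+1}^{30}\le h_j^2\le1$ for all $j$. This time put
\[
R_j:=4AN_j+1+(k_j+1)h_j\le CN_j,\qquad D_j:=[s_j,T]\times[-R_j,R_j],
\]
and define $\tau_j$ and $J_j$ by \eqref{eq:J}. For $k\in\Z$ let $\delta_k:=e^{-N-|k|/(2A)}$ and $Z_k:=\int_s^T\!\int_{k-3}^{k+3}u$. Let $H_k$ be the norm $H$ of \eqref{eq:badH} for the rectangle centered at $k$. Lemmas \ref{lem:holder}, \ref{lem:decay} and \ref{lem:moment} give
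\begin{gather*}
\sum_k\P(H_k>1/\delta_k)+\sum_j\P(J_j>\ep_{j+1}^A)\le CN^{p^2}e^{-130N}+C\sum_jN_j^4e^{-3AN_j},\\
\sum_k\P(Z_k\ge\delta_k^A)\le Ce^{AN}\,\E\mu_0(\R).
\end{gather*}
Choose $N$ so that the first bound is at most $\delta/2$. Then choose $m_*$ so that the second is at most $\delta/2$.

Suppose that none of these events occurs. By \eqref{eq:interp}, $u<\delta_k\le\ep_0$ on $[s_0,T]\times[k-1,k+1]$ for every $k$. Assume that $u<\ep_j$ on $[s_j,T]\times\R$, so that $\tau_j=T$. Let $t\ge s_{j+1}$ and $|x-k|\le1$. If $\delta_k\le\ep_{j+1}$, then $u(t,x)<\ep_{j+1}$ already. Otherwise $|k|<4AN_j$, so $(t,x)\in D_j^{(k_j+1)}$, and $H_k\le1/\ep_{j+1}$. In that case \eqref{eq:interp} and $J_j\le\ep_{j+1}^A$ give $u(t,x)<\ep_{j+1}$. By induction, $u\equiv0$ on $[t_0,T]\times\R$.
\end{proof}

\end{document}
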